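# Rodrigues Formula and Integrality for the Vector-Valued Hi-Jack Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schrödinger equation of the $N$-body Calogero model has a family of solutions for every irreducible representation of the symmetric group. The trivial representation gives the Hi-Jack polynomials, whose Rodrigues formula is due to Ujino and Wadati. We construct symmetric raising operators that generate all the families, and we prove Macdonald–Stanley integrality for each family with an explicit product of linear factors. We also classify the raising operators and show that ours have the least possible order. The results apply equally to the vector-valued Jack polynomials.

&nbsp;

The quantum harmonic oscillator is solved by one creation operator. Its powers produce all the Hermite polynomials, show that their coefficients are integers, and give their norms. Any other operator that raises every level by one is the creation operator times a function of the Hamiltonian. It is natural to ask how much of this survives for interacting particles.

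We consider the Calogero model [1],

$$
\hat H=\frac12\sum_{i=1}^N\bigl(-\partial_i^2+\omega^2x_i^2\bigr)+\sum_{i<j}\frac{a(a-1)}{(x_i-x_j)^2}. \tag{1}
$$

Extending the work of Lapointe and Vinet on the Jack polynomials [2], Ujino and Wadati generated its orthogonal basis, the Hi-Jack polynomials, with $N$ raising operators and deduced their integrality [3, 4].

These polynomials form one family among many. Griffeth introduced Jack polynomials with values in any irreducible representation $V_\tau$ of $S_N$ [5]. The symmetric ones and their norms were found in [6, 7], and Dunkl showed that they give wave functions of the Sutherland model [8]. They have been constructed by walking through a graph of nonsymmetric polynomials, dividing by a difference of eigenvalues at each exchange, and then symmetrizing [9]. A Pieri rule for their $q$-analogues is also known [10]. To our knowledge, neither a Rodrigues formula of Lapointe–Vinet type nor an analogue of Macdonald–Stanley integrality has been given for general $\tau$.

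We shall give both, in Theorems 1 and 2. For $\tau=(N)$ they reduce to the operators and the normalization constant of [3, 4]. Theorem 3 classifies the raising operators and proves that ours are optimal. It appears to be new even for the ordinary Jack and Hi-Jack polynomials.

First, we set up the Dunkl operators. Fix a partition $\tau$ of $N$, and let $P_{ij}$ be the action of a transposition on $V_\tau$. Let $M$ be the space of $V_\tau$-valued polynomials over $\mathbb K=\mathbb C(a,\omega)$. The group $S_N$ acts on $M$ by $s_{ij}=K_{ij}P_{ij}$, where $K_{ij}$ exchanges coordinates. We call its invariants *symmetric*, and write $\mathcal S$ for the average over $S_N$. Define

$$
\alpha_i=\partial_i+a\sum_{l\ne i}\frac{1}{x_i-x_l}(1-K_{il})P_{il},\qquad
\alpha_i^\dagger=x_i-\frac{\alpha_i}{2\omega},
$$

$$
d_i=\alpha_i^\dagger\alpha_i,\qquad \xi_i=d_i+a\sum_{l>i}s_{il}. \tag{2}
$$

The $\alpha_i$ commute with each other, as do the $\alpha_i^\dagger$, and

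$$
[\alpha_i,\alpha_i^\dagger]=1+a\sum_{l\neq i}s_{il},\qquad
[\alpha_i,\alpha_j^\dagger]=-a s_{ij}\quad(i\ne j). \tag{3}
$$

Together with the action of $S_N$ on indices, these relations define the rational Cherednik algebra $\mathcal A$. It does not depend on $\tau$. The *order* of an element of $\mathcal A$ is its degree in the $\alpha_i$ after normal ordering.

The relations do not contain $\omega$, and $\alpha^{\dagger\eta}v$ equals $x^\eta v$ plus terms of lower degree. Hence the map $x^\eta v\mapsto\alpha^{\dagger\eta}v$ identifies the limit $\omega\to\infty$, which is the module studied in [5], with $M$. This transfers our statements to and from the Jack polynomials.

The Cherednik operators $\xi_i$ commute, and the operators $I_n=\sum_i\xi_i^n$ commute with $S_N$. To relate them to (1), we adapt the argument of [8]. Put

$$
\nabla_i=\partial_i+a\sum_{l\ne i}\frac{P_{il}}{x_i-x_l}.
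$$

This connection is flat, so on the chamber $x_1>\dots>x_N$ there is an invertible matrix function $L$ with $\partial_i(Lf)=L\nabla_if$. The usual exchange operator calculation [11] gives

$$
\sum_i\alpha_i^2=\sum_i\nabla_i^2-\sum_{i\ne j}\frac{a(a-s_{ij})}{(x_i-x_j)^2}.
$$

For symmetric $f$ it follows that

$$
\hat H\bigl(e^{-\omega|x|^2/2}Lf\bigr)=e^{-\omega|x|^2/2}L\;\omega\bigl(I_1+N/2\bigr)f. \tag{4}
$$

Thus a symmetric eigenvector of $I_1$ gives, component by component, solutions of the scalar Calogero equation. For $\tau=(N)$ the prefactor is the usual ground state.

Next, we recall the nonsymmetric eigenvectors. A *filling* $T$ assigns nonnegative integers to the cells of $\tau$, weakly increasing along rows and down columns. It is a *tableau* if it increases strictly down columns. We write $1_J$ for the indicator function of a set of cells $J$, and put

$$
\operatorname{ct}(u)=\operatorname{column}(u)-\operatorname{row}(u),\qquad
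z_T(u)=T(u)+a\operatorname{ct}(u).
$$

The multiset of the numbers $z_T(u)$ determines $T$. For a tableau these numbers are distinct.

An ordering $\mathbf u=(u_1,\dots,u_N)$ of the cells is *admissible* for $T$ if, of any two neighbouring cells with equal entries, the right or lower one comes first. The admissible orderings are the linear extensions of a partial order.

Let $s_i=s_{i,i+1}$, and let $\rho$ be the cycle $i\mapsto i-1$ modulo $N$. We use the intertwiners of Cherednik and of Knop and Sahi [12],

$$
\phi_i=s_i(\xi_i-\xi_{i+1})-a=a-(\xi_i-\xi_{i+1})s_i,\qquad
\Phi=\rho\,\alpha_1^\dagger,\qquad \Psi=\alpha_1\rho^{-1}.
$$

They satisfy $\phi_i^2=a^2-(\xi_i-\xi_{i+1})^2$ and, for $k\le N$,

$$
\Phi^k=\rho^k\alpha_1^\dagger\cdots\alpha_k^\dagger,\qquad
\Psi^k=\alpha_1\cdots\alpha_k\rho^{-k},\qquad
\Psi^k\Phi^k=\prod_{i=1}^k(\xi_i+1). \tag{5}
$$

Symmetric polynomials in $\xi_1,\dots,\xi_k$ commute with $S_k\times S_{N-k}$. We need the following results of Griffeth [5, Theorem 5.1 and Lemma 5.3], restated in our labels.

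**(G1)** The space $M$ has a basis $E_{T,\mathbf u}$, indexed by fillings and their admissible orderings, with $\xi_iE_{T,\mathbf u}=z_T(u_i)E_{T,\mathbf u}$. The joint spectrum is simple. The vector $E_{T,\mathbf u}$ is homogeneous of degree $\sum_uT(u)$ in the $\alpha_i^\dagger$.

**(G2)** If $s_i\mathbf u$ is admissible, then $z_T(u_i)-z_T(u_{i+1})\ne0,\pm a$, and $\phi_iE_{T,\mathbf u}$ is a nonzero multiple of $E_{T,s_i\mathbf u}$. Otherwise $s_iE_{T,\mathbf u}=\pm E_{T,\mathbf u}$, with plus for horizontal neighbours and minus for vertical neighbours.

**(G3)** Up to a nonzero factor, $\Phi$ raises the entry of $u_1$ by one and moves $u_1$ to the last place. The operator $\Psi$ reverses this move, and gives zero if $T(u_N)=0$.

**(G4)** Call an exponent $\eta$ *lower* than a partition $\mu$ if $\eta\neq\mu$ and the decreasing rearrangement of $\eta$ is dominated by $\mu$. Each $\xi_i$ preserves the span of the lower terms, and

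$$
\xi_i\,\alpha^{\dagger\mu}v=\alpha^{\dagger\mu}\Bigl(\mu_i+a\sum_{l>i}P_{il}\Bigr)v+\text{lower terms}.
$$

Let $M_T$ be the span of the $E_{T,\mathbf u}$ with $T$ fixed. These spaces are the joint eigenspaces of the $I_n$. For $f\in M_T$, let $f_{\mathbf u}$ be its component along $E_{T,\mathbf u}$. For a set $J$ of $k$ cells, let $f_J$ be the sum of the components with $\{u_1,\dots,u_k\}=J$. The next lemma follows the symmetrization arguments of [6, 7].

**Lemma.** *Divide $1,\dots,N$ into consecutive blocks, and let $f\in M_T$ be invariant under the corresponding Young subgroup. Consider the class of admissible orderings that put a prescribed set of cells in each block.*

*(i) The part of $f$ in this class is invariant. Its components are either all zero or all nonzero, so it is unique up to a scalar.*

*(ii) This part vanishes if a block contains two vertical neighbours with equal entries.*

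*(iii) If $T$ is a tableau and $f\ne0$ is symmetric, then every $\mathcal SE_{T,\mathbf u}$ is a nonzero multiple of $f$, and*

$$
\binom Nk\mathcal Sf_J=A_J(T)f,\qquad
A_J(T)=\prod_{u\in J,\ u'\notin J}\frac{z_T(u)-z_T(u')+a}{z_T(u)-z_T(u')}. \tag{6}
$$

*Proof.* By (G2), the span of the class is stable under the subgroup. Let $s_i$ belong to the subgroup, let $s_i\mathbf u$ be admissible, and put $\delta=z_T(u_i)-z_T(u_{i+1})$. From $\phi_if=(a-\xi_i+\xi_{i+1})f$ we obtain

$$
\phi_if_{\mathbf u}=(\delta+a)f_{s_i\mathbf u}. \tag{7}
$$

Linear extensions are connected by adjacent exchanges, so (i) follows.

In (ii), the two cells form a covering pair. They therefore occupy places $i,i+1$ in some ordering $\mathbf u$ of the class. Comparing the $\mathbf u$-components of $s_if=f$ gives $f_{\mathbf u}=0$, and (i) applies.

For (iii), part (i) allows us to write $\mathcal Sf_{\mathbf u}=\kappa(\mathbf u)f$, with $\sum_{\mathbf u}\kappa(\mathbf u)=1$. Applying $\mathcal S$ to (7) gives $(\delta-a)\kappa(\mathbf u)=(\delta+a)\kappa(s_i\mathbf u)$. The expression

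$$
\frac1{N!}\prod_{i<j}\Bigl(1+\frac a{z_T(u_i)-z_T(u_j)}\Bigr)
$$

satisfies the same recursion and vanishes exactly on the inadmissible orderings. Its sum over all orderings is $1$, by the classical identity

$$
\sum_{w\in S_N}\prod_{i<j}\Bigl(1+\frac{a}{y_{w(i)}-y_{w(j)}}\Bigr)=N!.
$$

Hence it equals $\kappa(\mathbf u)$. Using the same identity within $J$ and within its complement gives (6). ∎

We can now define the polynomials. Let $T$ be a tableau, let $\lambda$ be the list of its entries in decreasing order, and let $S_\lambda$ be the stabilizer of $\lambda$. The constant vectors $E_{0,\mathbf u}$ form Young's seminormal basis of $V_\tau$. The sets $T^{-1}(m)$ are horizontal strips. By Young's rule, the span of those $E_{0,\mathbf u}$ with $T(u_i)=\lambda_i$ for all $i$ therefore contains exactly one $S_\lambda$-invariant line, and this line is defined over $\mathbb Q$. Fix an $S_N$-stable lattice $V_{\mathbb Z}$ in the rational form of $V_\tau$, and choose a nonzero $v_T\in V_{\mathbb Z}$ on this line.

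The *vector-valued Hi-Jack polynomial* $j_T$ is the symmetric polynomial satisfying

$$
I_nj_T=\sum_{u\in\tau}z_T(u)^n\,j_T\quad(n\ge1),\qquad
\text{coefficient of }x^\lambda\text{ in }j_T=v_T. \tag{8}
$$

Its existence is known [6, 7], and also follows from the proof of Theorem 2 below. By the Lemma it is unique, and the $j_T$ form a basis of the symmetric polynomials.

The smallest tableau is $T_0(u)=\operatorname{row}(u)-1$. The symmetric polynomials of least degree therefore form a line, and the vacuum is

$$
\Omega_\tau=j_{T_0}=\sum_{w\in S_N/S_\lambda}w\bigl(x^\lambda v_{T_0}\bigr).
$$

It is independent of $a$ and $\omega$.

To write down the raising operators, put

$$
z_0(i,j)=(i-1)(1-a)+(j-1)a
$$

for the cell in row $i$ and column $j$. On $\tau$ this agrees with $z_{T_0}$. Let $\sigma$ be a partition of $N-k$, with $k\geq1$. If $\sigma$ has $r$ removable corners, then it has $r+1$ addable cells. Define

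$$
h_\sigma(y)=\prod_{c\ \text{removable}}\bigl(y-z_0(c)\bigr),\qquad
q_\sigma(y)=\prod_{c\ \text{addable}}\bigl(y-z_0(c)\bigr).
$$

The raising and lowering operators are

$$
b_\sigma^+=\sum_{w\in S_N/(S_k\times S_{N-k})}
w\;\alpha_1^\dagger\cdots\alpha_k^\dagger\,h_\sigma(\xi_1)\cdots h_\sigma(\xi_k)\;w^{-1},
\qquad b_k^-=e_k(\alpha_1,\dots,\alpha_N), \tag{9}
$$

where $e_k$ is the elementary symmetric polynomial. They commute with $S_N$, and depend neither on $T$ nor on $\tau$. For $\sigma\subsetneq\tau$, let $\mathcal T(\tau,\sigma)$ be the set of tableaux of shape $\tau$ that agree with $T_0$ on $\sigma$.

**Theorem 1 (Rodrigues formula).** *For $T\in\mathcal T(\tau,\sigma)$, the polynomial $b_\sigma^+j_T$ is a nonzero multiple of $j_{T+1_{\tau/\sigma}}$, and*

$$
b_k^-b_\sigma^+j_T=\prod_{u\in\tau/\sigma}q_\sigma\bigl(z_T(u)+1\bigr)\,j_T. \tag{10}
$$

*For an arbitrary tableau $T$, put $\sigma_m=\{u:T(u)-T_0(u)<m\}$ and $\ell=\max(T-T_0)$. Then*

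$$
\tilde j_T=b_{\sigma_1}^+b_{\sigma_2}^+\cdots b_{\sigma_\ell}^+\,\Omega_\tau \tag{11}
$$

*is a nonzero multiple of $j_T$.*

*Proof.* Put $f=j_T$. By (5),

$$
b_\sigma^+f=\binom Nk\sum_{|J|=k}\ \prod_{u\in J}h_\sigma\bigl(z_T(u)\bigr)\ \mathcal S\Phi^kf_J .
$$

By (G3) and Lemma (ii), a term vanishes unless $T+1_J$ is a tableau. Suppose that it is a tableau and that $J$ contains a cell of $\sigma$. Since $T=T_0$ on $\sigma$, the set $J$ also contains the right and lower neighbours of this cell whenever they lie in $\sigma$. Thus $J$ contains a removable corner $c$, and $h_\sigma(z_T(c))=0$.

Only $J=\tau/\sigma$ remains. With this $J$ and $T'=T+1_J$, we have

$$
b_\sigma^+f=Hg,\qquad H=\prod_{u\in J}h_\sigma\bigl(z_T(u)\bigr),\qquad g=\binom Nk\mathcal S\Phi^kf_J. \tag{12}
$$

Here $g$ is the component of $e_k(\alpha^\dagger)f$ in $M_{T'}$.

The vector $\Phi^kf_J$ is invariant under $S_{N-k}\times S_k$, and involves only orderings that begin with the cells of $\sigma$. By Lemma (i), it equals $f'_\sigma$ for some multiple $f'$ of $j_{T'}$. Hence $g=A_\sigma(T')f'$.

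In $b_k^-f'=\binom Nk\mathcal S\Psi^kf'$, only $f'_\sigma$ contributes, because no tableau has an entry smaller than the corresponding entry of $T_0$. Equations (5) and (6) now give

$$
b_k^-b_\sigma^+f=H\,A_\sigma(T')\,A_J(T)\prod_{u\in J}\bigl(z_T(u)+1\bigr)\,f .
$$

This becomes (10) when we put $y=z_T(u)+1$ in the identity

$$
y\prod_{c\in\sigma}\frac{(y-z_0(c)-a)(y-z_0(c)-1+a)}{(y-z_0(c))(y-z_0(c)-1)}
=\frac{q_\sigma(y)}{h_\sigma(y-1)}. \tag{13}
$$

To verify (13), note that $z_0$ increases by $a$, $1-a$ and $1$ under a step to the right, downwards and diagonally, respectively. Collect the factors $y-z_0(u)$ cell by cell. The exponent is $1$ at an addable cell, $-1$ at the diagonal successor of a removable corner, and $0$ elsewhere.

A cell $u\notin\sigma$ on the diagonal of an addable cell $c$ has $T(u)\ge T_0(c)$. Hence no factor in (10) vanishes, and $b_\sigma^+f\ne0$.

Finally, $T-T_0$ is a filling, so $\sigma_1\subseteq\dots\subseteq\sigma_\ell$ are partitions. Also $T=T_0+\sum_m1_{\tau/\sigma_m}$. Applying the first assertion repeatedly proves (11). ∎

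Let us compare (9) with the scalar formula. For $\sigma=(N-k)$ with $k<N$, we have $h_\sigma(y)=y-a(N-k-1)$. Apply $h_\sigma(\xi_1),h_\sigma(\xi_2),\dots$ in turn to a symmetric polynomial. Then $\xi_i$ acts as $d_i+a(N-i)$, and the product becomes

$$
(d_k+a)(d_{k-1}+2a)\cdots(d_1+ka).
$$

Thus $b^+_{(N-k)}$ acts as the operator $b_k^+$ of [3, 4], and $b^+_\emptyset=b_N^+$.

For the first new examples, take $\tau=(N-1,1)$ with $N\geq4$. Realize $V_\tau$ as the span of $\mathbf e_1,\dots,\mathbf e_N$ modulo their sum. Put $p_n=\sum_ix_i^n$ and $\Omega_n=\sum_ix_i^n\mathbf e_i$. The vacuum is $\Omega_1$, and

$$
\begin{aligned}
b^+_{(N-1)}\Omega_1&=(1-Na)\Omega_2+ap_1\Omega_1,\\
b^+_{(N-2,1)}\Omega_1&=a(1-Na)(\Omega_2-p_1\Omega_1),\\
\bigl(b^+_{(N-1)}\bigr)^2\Omega_1&=(1-Na)(2-Na)\Omega_3+a(1-Na)p_1\Omega_2\\
&\quad+\Bigl(a(2-Na)p_2+a^2p_1^2-\frac{(2-Na)(3-Na)}{2\omega}\Bigr)\Omega_1 .
\end{aligned}
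$$

The first polynomial has leading coefficient $1-(N-1)a$, so the corresponding $j_T$ has a pole at a positive coupling. This never happens for $\tau=(N)$.

The second example shows that (11) can produce common factors unrelated to any pole. For integrality we therefore use a second formula, which starts from a constant vector.

Let $T$ be a tableau with largest entry $n$, and let $k_m$ be the number of entries that are at least $m$. Let $R_m$ be the set of cells $c$ with $T(c)<m$ such that replacing $T(c)$ by $m$ gives a tableau. Define

$$
B_m=\alpha_1^\dagger\cdots\alpha_{k_m}^\dagger\prod_{i=1}^{k_m}\prod_{c\in R_m}\bigl(\xi_i-a\operatorname{ct}(c)\bigr),
$$

$$
C_T=\prod_{m=1}^n\ \prod_{c\in R_m}\ \prod_{u:\,T(u)\ge m}
\Bigl(T(u)-m+a\bigl(\operatorname{ct}(u)-\operatorname{ct}(c)\bigr)\Bigr). \tag{14}
$$

We have $C_T\ne0$, because the modified tableau cannot contain $m$ twice on one diagonal.

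**Theorem 2 (integrality).** *For every tableau $T$,*

$$
C_T\,j_T=\sum_{w\in S_N/S_\lambda}w\,B_1B_2\cdots B_n\,v_T. \tag{15}
$$

*Consequently every coefficient of $C_Tj_T$ lies in $\mathbb Z[a,1/2\omega]\otimes V_{\mathbb Z}$. Apart from $x^\lambda$, only exponents lower than $\lambda$ or of smaller degree occur.*

*Proof.* Start with $f_{n+1}=v_T$, and define successively

$$
g_m=\sum_{w\in S_{k_m}/(S_{k_{m+1}}\times S_{k_m-k_{m+1}})}w f_{m+1}\quad(n\ge m\ge0),
\qquad f_m=B_mg_m\quad(m\ge1).
$$

The operator $B_m$ commutes with $S_{k_m}\times S_{N-k_m}$. Inductively, $g_m$ and $f_m$ are invariant under both $S_{k_m}$ and $S_\lambda$, so the coset sums are well defined. Moving all permutations to the left shows that $g_0$ is the right side of (15).

Put $T^{(m)}=\max(T-m+1,0)$. We first show that $f_m\in M_{T^{(m)}}$. This holds for $m=n+1$, so assume that $g_m\in M_{T^{(m+1)}}$. Consider a nonzero component of $g_m$, and let $J$ be the set of its first $k_m$ cells. If $J=\{u:T(u)\ge m\}$, then $B_m$ sends this component into $M_{T^{(m)}}$ by (G3).

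Otherwise $J$ contains a cell with $T(c)<m$. Choose such a cell $c$ with the largest sum of row and column indices. A right or lower neighbour $c'$ with $T(c')\le m$ has entry zero in $T^{(m+1)}$, as does $c$. It must precede $c$, so it lies in $J$, and the choice of $c$ forces $T(c')=m$.

For the lower neighbour this is excluded by Lemma (ii), because $g_m$ is $S_{k_m}$-invariant. Hence $c\in R_m$. The eigenvalue belonging to $c$ is $a\operatorname{ct}(c)$, so $B_m$ kills the component. This completes the induction, and $g_0$ is a symmetric element of $M_T$.

It remains to find its leading term. Let $\lambda^{(m)}$ list the entries of $T^{(m)}$ in decreasing order, and suppose that

$$
f_{m+1}=\gamma_{m+1}\,\alpha^{\dagger\lambda^{(m+1)}}v_T+\text{lower terms}.
$$

Every term of $f_{m+1}$ is divisible by $\alpha_1^\dagger\cdots\alpha^\dagger_{k_{m+1}}$, and $\lambda^{(m+1)}$ has exactly $k_{m+1}$ nonzero parts. The nontrivial cosets therefore contribute only lower terms to $g_m$.

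By (G4), the polynomial in the $\xi_i$ in $B_m$ multiplies every seminormal component of the leading coefficient by the same scalar, namely the $m$-th factor of (14). Multiplication by $\alpha_1^\dagger\cdots\alpha_{k_m}^\dagger$ sends terms lower than $\lambda^{(m+1)}$ to terms lower than $\lambda^{(m)}$. Thus $g_0=C_T\alpha^{\dagger\lambda}v_T+\text{lower terms}$, which proves (15) and triangularity.

All operators in (15) preserve $\mathbb Z[a,1/2\omega][x]\otimes V_{\mathbb Z}$, which proves integrality. ∎

For $\tau=(N)$, the set $R_m$ is empty when $m\le\lambda_N$ and has one cell otherwise. Then

$$
C_T=\prod_{m>\lambda_N}\prod_{i=1}^{k_m}\bigl(\lambda_i-m+a(k_m+1-i)\bigr),
$$

which is exactly the constant $C_\lambda$ of [4].

We turn to orthogonality. An invariant form on $V_\tau$ extends uniquely to an $S_N$-invariant symmetric bilinear form on $M$ with

$$
\langle\alpha_i^\dagger f,g\rangle=\frac1{2\omega}\langle f,\alpha_ig\rangle.
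$$

For $\tau=(N)$ this is the inner product of [4], up to normalization. In general it is given by integration against a matrix-valued distribution [13]. For $\omega>0$ it is positive definite when $a$ is real and $|a|$ is less than the reciprocal of the largest hook length of $\tau$ [5, 14].

The $\xi_i$ are self-adjoint, so different spaces $M_T$ are orthogonal. In the notation of (12),

$$
\langle b_\sigma^+f,b_\sigma^+f\rangle
=H\langle e_k(\alpha^\dagger)f,b_\sigma^+f\rangle
=(2\omega)^{-k}H\langle f,b_k^-b_\sigma^+f\rangle .
$$

Equation (10) therefore fixes the normalization of the Rodrigues formula:

$$
\langle\tilde j_T,\tilde j_{T'}\rangle=\delta_{TT'}\langle\Omega_\tau,\Omega_\tau\rangle
\prod_{m=1}^{\ell}\ \prod_{u\in\tau/\sigma_m}
\frac{h_{\sigma_m}(z_T(u)-m)\;q_{\sigma_m}(z_T(u)-m+1)}{2\omega}. \tag{16}
$$

The norms in another normalization were computed in [6, 7] as quotients of products. The $\tilde j_T$ and both sides of (16) are polynomial in $a$. So (16) holds at every numerical coupling, and the $\tilde j_T$ form an orthogonal basis whenever these norms are nonzero.

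Finally, we ask whether simpler raising operators exist. The operator $b_\sigma^+$ contains $kr$ annihilation operators, where $r$ is the number of removable corners of $\sigma$. The next theorem shows that this number cannot be reduced, even for an operator designed for a single representation $\tau$.

**Theorem 3 (classification and minimal order).** *Let $\sigma\subsetneq\tau$ have $N-k$ cells and $r$ removable corners, and let $\nu$ be a filling of $\tau$ that vanishes on $\sigma$. Let $X\in\mathcal A$ have order $d$. Suppose that $Xj_T\in\mathbb K\,j_{T+\nu}$ for all $T\in\mathcal T(\tau,\sigma)$, and that these vectors are not all zero. Then $\nu=p\,1_{\tau/\sigma}$ for some integer $p\ge0$, and*

$$
Xj_T=F\bigl(z_T(u):u\in\tau/\sigma\bigr)\,(b_\sigma^+)^pj_T\qquad\bigl(T\in\mathcal T(\tau,\sigma)\bigr), \tag{17}
$$

*where $F$ is a symmetric polynomial of degree at most $d-pkr$. In particular $d\ge pkr$, and equality forces $F$ to be constant.*

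*Proof.* We construct one vector, depending polynomially on $k$ variables, that specializes to $j_T$ for all shapes containing $\sigma$. This lets us derive information about $X$ from shapes other than $\tau$.

*Step 1: a module with polynomial parameters.* Inverting the $\alpha_i^\dagger$ gives the trigonometric Cherednik algebra $\mathcal A'$. Its elements have unique expressions $\sum_g g\,p_g(\xi)$, where $g$ runs over the group $\tilde S=S_N\ltimes\mathbb Z^N$ generated by the $s_i$ and $\Phi$ [15]. Each module $M$ embeds in its localization $M'$.

Let $\mathcal B$ be the subalgebra generated by all the $\xi_i$ and by the group $S_{N-k}$ permuting the last $N-k$ indices. It acts on $\mathbb K[y_1,\dots,y_k]\otimes V_\sigma$ by

$$
\xi_i=y_i\quad(i\le k),\qquad \xi_i=a\sum_{l>i}P_{il}\quad(i>k).
$$

Set

$$
\mathcal N=\mathcal A'\otimes_{\mathcal B}(\mathbb K[y]\otimes V_\sigma)=\bigoplus_g g\otimes\mathbb K[y]\otimes V_\sigma ,
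$$

where $g$ runs over the shortest representatives of $\tilde S/S_{N-k}$. This is a free $\mathbb K[y]$-module. Group elements preserve the degree in $y$, and each $\xi_i$ raises it by at most one. By (2), an element of $\mathcal A$ of order $d$ raises it by at most $d$.

Take any partition $\bar\tau\supset\sigma$ of $N$, any $T\in\mathcal T(\bar\tau,\sigma)$, and an admissible ordering $u_1,\dots,u_k$ of $\bar\tau/\sigma$. Let $T^\circ$ be the filling obtained by replacing the entries on $\sigma$ by zero. The vectors $E_{T^\circ,\mathbf u}$ whose orderings begin with $u_1,\dots,u_k$ span a $\mathcal B$-module.

If $\sigma\neq\emptyset$, then $\xi_N=0$ on this module. The relation $\xi_i=s_i\xi_{i+1}s_i+as_i$ then gives $\xi_i=a\sum_{l>i}s_{il}$ for $i>k$, and the eigenvalues identify the module with $V_\sigma$. In all cases we obtain an $\mathcal A'$-linear map

$$
\pi_T:\mathcal N\to M',\qquad y_i\mapsto z_T(u_i),
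$$

into the module belonging to $\bar\tau$.

*Step 2: there is $\Theta\in\mathcal N$ such that $\pi_T\Theta$ is a nonzero multiple of $j_T$ for all these choices.* Fix a seminormal basis vector of $V_\sigma$. Fix also a chain of fillings of $\sigma$ from $0$ to $T_0$ that raises one entry by one at each step.

At each step, use the $\phi_i$ to move the cell being raised to the first place, and then apply $\Phi$. The exchanges are admissible, because the right and lower neighbours of this cell have larger entries. Inside $\sigma$ this holds by the choice of the chain. Outside $\sigma$ it holds because the entries there are at least those of $T_0$.

After each step $u_1,\dots,u_k$ are again in the first $k$ places. The resulting word in the $\phi_i$ and $\Phi$ is therefore independent of $\bar\tau$, of $T$ and of the ordering. Apply this word to the fixed vector, then apply $\mathcal S$, and call the result $\Theta$. The assertion follows from (G2), (G3) and Lemma (iii).

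*Step 3: identities in $\mathcal N$ can be tested on the single shape $\tau$.* Call $T\in\mathcal T(\tau,\sigma)$ *deep* if its entries outside $\sigma$ differ from each other and from zero by more than a sufficiently large bound. Every ordering of $\tau/\sigma$ is then admissible. For any fixed ordering and any bound, the points $(z_T(u_1),\dots,z_T(u_k))$ are Zariski dense.

Let $\Gamma$ be a finite set of shortest coset representatives, closed downwards in the Bruhat order. Let $E$ run over the vectors $E_{T^\circ,\mathbf u}$ of Step 1. We claim that the vectors $gE$, with $g\in\Gamma$, are linearly independent for deep $T$.

Write $g$ as a power of $\Phi$ times a reduced word in $s_0=\Phi s_1\Phi^{-1},s_1,\dots,s_{N-1}$. Replace each $s_i$ by $\phi_i$, where $\phi_0=\Phi\phi_1\Phi^{-1}$, and call the product $\phi_g$. When $\phi_g$ acts on $E$, its factors meet the eigenvalue differences

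$$
z_{T^\circ}(u_i)-z_{T^\circ}(u_j)+t,
$$

one for each affine root inverted by $g$. The integers $t$ are bounded in terms of $\Gamma$. Since $g$ is shortest in its coset, $t\ne0$ when $i,j>k$. For deep $T$, none of these differences is $\pm a$. The formula for $\phi_i^2$ shows that $\phi_gE$ is a nonzero joint eigenvector of the $\xi_i$.

Suppose that $\phi_gE$ and $\phi_{g'}E'$ have the same eigenvalues. Comparing integer parts shows that $g^{-1}g'$ has no translation part and fixes the first $k$ places. Hence $g=g'$, and then $E=E'$. The $\phi_gE$ are thus independent. They lie in the span of the equally numerous vectors $gE$, which proves the claim.

By density, an element of $\mathcal N$ vanishes if $\pi_T$ kills it for all deep $T$. Applying the same argument to $2\times2$ minors, two elements are proportional over $\mathbb K(y)$ if their images are proportional for all deep $T$.

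*Step 4: the shift is constant.* The hypothesis and Step 2 give $X\Theta\ne0$. By Step 3,

$$
I_2X\Theta=\Bigl(\sum_{i=1}^k\bigl(y_i+\nu(u_i)\bigr)^2+\sum_{c\in\sigma}z_0(c)^2\Bigr)X\Theta
$$

for every ordering of $\tau/\sigma$. The vector $X\Theta$ does not depend on the ordering, so $\nu$ has a constant value $p$ on $\tau/\sigma$.

*Step 5: divisibility.* By Theorem 1 we may write $Xj_T=\gamma(T)(b_\sigma^+)^pj_T$. Put $U=X(b_k^-)^p$. If $T-\nu\in\mathcal T(\tau,\sigma)$, as is the case for deep $T$, then (10) gives

$$
Uj_T=\gamma(T-\nu)\prod_{u\in\tau/\sigma}\prod_{t=0}^{p-1}q_\sigma\bigl(z_T(u)-t\bigr)\;j_T. \tag{18}
$$

By Step 3, $U\Theta=\chi(y)\Theta$ for a rational function $\chi$. It is symmetric, because the ordering of $\tau/\sigma$ is arbitrary. All the vectors $\chi^m\Theta=U^m\Theta$ lie in the free module $\mathcal N$, so $\chi$ is a polynomial. By Step 1 its degree is at most $d+pk$.

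Let $c$ be any addable cell of $\sigma$, whether or not it lies in $\tau$, and let $0\le t<p$. Choose a partition $\bar\tau\supseteq\sigma\cup\{c\}$ of $N$. Take $T\in\mathcal T(\bar\tau,\sigma)$ with $T(c)=T_0(c)+t$ and with the other $k-1$ entries outside $\sigma$ large and distinct. Order these cells so that $u_k=c$.

As in the proof of Theorem 1, each application of $b_k^-$ either gives zero or lowers every entry outside $\sigma$ by one. The entry of $c$ cannot be lowered $p$ times, so $Uj_T=0$. By Step 2, $\chi$ vanishes on a dense subset of the hyperplane $y_k=z_0(c)+t$.

These $p(r+1)$ hyperplanes are distinct, and $\chi$ is symmetric. Hence $\chi$ is divisible by $\prod_{i=1}^k\prod_{t=0}^{p-1}q_\sigma(y_i-t)$. The quotient $G$ is symmetric, and

$$
\deg G\le d+pk-pk(r+1)=d-pkr.
$$

Comparing with (18) gives (17) with $F(y)=G(y_1+p,\dots,y_k+p)$. ∎

On $\mathcal T(\tau,\sigma)$, a symmetric polynomial $F$ is the eigenvalue of a polynomial in $I_1,\dots,I_k$. Every raising operator therefore acts as a power of $b_\sigma^+$ times a polynomial in the conserved operators, just as for the oscillator. The case $\sigma=\emptyset$ also explains the restriction on $T$ in Theorem 1: an operator that shifts all tableaux by one fixed filling must raise all $N$ entries equally.

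We close with a summary and some comments on related work. For every irreducible representation of $S_N$, the operators (9) generate an orthogonal basis from the vacuum, and the product (14) clears all denominators of the normalized polynomials. At generic coupling, these operators have the least possible order, and their action is determined by this property up to a constant.

The device of suppressing unwanted terms by a vanishing factor comes from the scalar theory of Lapointe and Vinet [2] and of Kirillov and Noumi [16]. Kakei wrote the scalar Hermite raising operators in terms of Cherednik operators [17], and Mironov and Morozov recently revisited the scalar creation operators through the affine Yangian [18]. Formula (15) is close in spirit to the recursion of Knop and Sahi [12] and to the nonsymmetric Rodrigues formula of [19]. Operators of the general form (9) are known as dressed minuscule monopole operators in the Coulomb branch description of the spherical Cherednik algebra [20], whose Verma modules are discussed in [21]. The contributions here are the corner polynomials that make them raising operators in every representation, the integral form (14), and the classification.

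Two problems remain open here. The product $C_T$ is not always the least common denominator, already for $\tau=(N)$ with $N$ small, and we have not determined the exact pole orders. It would also be interesting to extend the three theorems to the vector-valued Macdonald polynomials, starting from the Pieri rule of [10].
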